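\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\ep}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\numberwithin{equation}{section}

\begin{document}

\title[Representation of integers by polynomials of coprime degrees]{On the representation of integers by differences of polynomials of coprime degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ and $g$ be polynomials with integer coefficients and coprime degrees $a>b\geq 13$. We prove that the number of integer solutions of $|f(x)-g(y)|\leq Z$ of height at most $H$, where $H\geq Z$ and singular fibres are omitted, is
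\[AZ^{\frac1a+\frac1b}+O\big(Z^{\frac1a+\frac1b-\frac1{ab}}(\log H)^C\big)\]
for positive numbers $A$ and $C$. Thus the analogue of Mahler's theorem on binary forms holds for heights up to $\exp(Z^\gamma)$, for some $\gamma>0$. In the same range we obtain asymptotic formulae for the number of integers represented by $f(x)-g(y)$, and for the number of $k$-free ones when $k>b$. For the Pillai polynomial $x^a-y^b$ these results hold for all but finitely many pairs of coprime exponents $a>b\geq 2$. The proofs are unconditional and use neither descent nor the theorems of Roth, Siegel and Baker.
\end{abstract}

\maketitle

\section{Introduction}

Let $F$ be a polynomial in two variables with integer coefficients. One expects the number of integer solutions of $|F(x,y)|\leq Z$ to be close to the area of the region defined by this inequality, provided that the area is finite and that degenerate fibres are set aside. Mahler \cite{Ma} proved this in 1933 for irreducible binary forms of degree $d\geq 3$. Erd\H{o}s and Mahler \cite{EM} showed that such forms represent $\gg Z^{2/d}$ integers of absolute value at most $Z$. Stewart and Xiao found an asymptotic formula for the number of these integers \cite{SX1}, and for the number which are $k$-free when $k$ is large enough in terms of $d$ \cite{SX2}. For these asymptotic formulae one must know that few lattice points lie far out in the cusps of the region, and for binary forms this comes from the Thue--Siegel--Roth theorem.

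Much less is known for inhomogeneous polynomials; see Xiao and Yamagishi \cite{XY} for some of the questions which arise. Let $a$ and $b$ be coprime integers with $a>b\geq 2$. We say that $F$ has \emph{type} $(a,b)$ if
\begin{equation}\label{type}
F(x,y)=c_1x^a+c_2y^b+\sum_{bi+aj<ab}c_{ij}x^iy^j,\qquad c_1c_2\neq 0,
\end{equation}
with integer coefficients. This includes $f(x)-g(y)$ whenever $f$ and $g$ have degrees $a$ and $b$. In particular it includes the polynomial $x^a-y^b$ of the problems of Pillai and Hall, which are surveyed in \cite{Wa}.

For such $F$ the region $|F|\leq Z$ is always unbounded. Each curve $F=h$ has only one place at infinity, so neither Runge's method nor a direct appeal to Roth's theorem is available. Siegel's theorem applies to the smooth fibres one at a time, but summing a bound over $h$ cannot give less than $Z$, whereas the area has order $Z^{1/a+1/b}$. The methods of Bombieri and Pila \cite{BP} and Elkies \cite{El} for lattice points on or near a curve lose a power of the height of the points. We shall replace that power by a power of the logarithm of the height.

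Put
\[r=ab,\qquad \theta=\frac1a+\frac1b,\]
and let $A_F$ be the area of the region $|c_1x^a+c_2y^b|\leq 1$, which is finite and positive. We call $h$ a \emph{critical value} of $F$ if the complex affine curve $F=h$ is singular. There are finitely many critical values, and for $c_1x^a+c_2y^b$ the only one is $0$. Let $\N_F(Z,H)$ be the set of $(x,y)\in\bZ^2$ such that
\[|F(x,y)|\leq Z,\qquad \max\{|x|,|y|\}\leq H\]
and $F(x,y)$ is not a critical value, and put $N_F(Z,H)=|\N_F(Z,H)|$. Throughout we suppose that $3\leq Z\leq H$. The letter $C$ stands for positive numbers depending only on $a$ and $b$, not always the same. Implied constants may depend on $F$.

\begin{theorem}\label{T1}
Let $F$ have type $(a,b)$ with $a\geq 13$. Then
\begin{equation}\label{main}
N_F(Z,H)=A_FZ^{\theta}+O\big(Z^{\beta}(\log H)^C\big),
\end{equation}
where
\[\beta=\frac1b+\frac{\max\{b-1,12\}}{ab}.\]
\end{theorem}

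If $b\geq 13$ then $\beta=\theta-1/r$, and (\ref{main}) is an asymptotic formula for $H$ as large as the exponential of a small power of $Z$. As far as we know, such a formula was not previously available for $H$ beyond a fixed power of $Z$. For smaller $b$ we still have $\beta<1$, so that almost no integer up to $Z$ has a representation in such a range. For binomials we can say more.

\begin{theorem}\label{T2}
Let $F=c_1x^a+c_2y^b$ have type $(a,b)$. The number of pairs in $\N_F(Z,H)$ with $|x|^a\geq Z^{3001}$ is
\[O\big(Z^{\frac{31}{ab}}(\log H)^C\big).\]
If $a\geq 40000$ then (\ref{main}) holds with $\beta=\theta-1/r$.
\end{theorem}

The $abc$ conjecture predicts that there are only finitely many pairs of the kind counted in the first assertion. We have not tried to optimize the numerical constants.

Call $F$ \emph{admissible} if it has type $(a,b)$ and either $b\geq 13$, or $F=c_1x^a+c_2y^b$ and $a\geq 40000$. Thus $x^a-y^b$ is admissible for all but finitely many types. Let $R_F(Z,H)$ be the number of values taken by $F$ on $\N_F(Z,H)$, and let $R_{F,k}(Z,H)$ be the number of these which are $k$-free. Write $\omega_F(q)$ for the number of zeros of $F$ in $(\bZ/q\bZ)^2$ and put
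\[\mathfrak S_{F,k}=\prod_p\Big(1-\frac{\omega_F(p^k)}{p^{2k}}\Big).\]
When $F=f(x)-g(y)$ we put $\sigma_F=2$ if $f(c-x)=f(x)$ or $g(c-y)=g(y)$ identically for some integer $c$, and $\sigma_F=1$ otherwise. The next result is the counterpart of the theorems of Stewart and Xiao.

\begin{theorem}\label{T3}
Let $F=f(x)-g(y)$ be admissible. There is a positive number $\gamma$, depending only on $a$ and $b$, such that for $Z\leq H\leq\exp(Z^\gamma)$ we have
\[R_F(Z,H)=\frac{A_F}{\sigma_F}Z^\theta+O\big(Z^{\theta-\frac1{4ab}}\big).\]
If $k$ is an integer with $k>b$ then, uniformly in the same range as $Z\to\infty$,
\[R_{F,k}(Z,H)=\Big(\frac{\mathfrak S_{F,k}A_F}{\sigma_F}+o(1)\Big)Z^\theta.\]
Here $\mathfrak S_{F,k}>0$ unless the $k$-th power of some prime divides every value of $F$.
\end{theorem}

The proofs rest on the following idea. A large solution of $|x^a-y^b|\leq Z$ is close to $(s^b,s^a)$ for a real number $s$, and we adjoin the integer $n=\lceil s\rceil$ as a third coordinate. Every sufficiently high power of $s$ is close to a monomial in $x$ and $y$. This lets us build integer polynomials in $x,y,n$ which behave like high powers of $n-s$ and yet have a pole of bounded order in $s$. On the other hand no polynomial in $x$ and $y$ is close to $s$ itself, and this yields a zero estimate. To apply the determinant method it then suffices to fix $n-s$ to a precision which depends only logarithmically on the height.

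The determinant method is due to Bombieri and Pila \cite{BP}. We also use Heath-Brown's $p$-adic version of it \cite{HB}, and rows of derivatives as in Laurent's interpolation determinants \cite{La}. An integer near a multiple of $\sqrt x$ already plays a role in Elkies's study \cite{El} of $x^3-y^2$. Geometrically, $n$ is a coordinate on a non-trivial affine line bundle over the completed curve, as in Serre's example of a Stein surface which is not affine \cite[Chapter VI]{Ha}. The recursion in Lemma \ref{basis} is a variant of the construction of Baker--Akhiezer functions \cite{Kr}.

Our results fall short of a full analogue of Mahler's theorem, since they omit small degrees and retain a restriction on the height. They also have no bearing on the conjecture of \cite{SX2} concerning small $k$. We expect the following.

\begin{conjecture}
If $F$ has type $(a,b)$ then $N_F(Z,\infty)\sim A_FZ^\theta$.
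\end{conjecture}

For admissible $F$ our theorems reduce this to showing that all solutions have height at most $\exp(Z^\gamma)$. Known bounds from linear forms in logarithms have this shape, but with larger exponents. Even for $x^3-y^2$ the exponent has only recently been lowered to $\frac12+\ep$, by Pasten \cite{Pa}.

\section{Preliminary lemmas}

We begin with the solutions for which $x$ is small. Let $\ell(x)$ be the measure of the set of real $y$ with $|F(x,y)|\leq Z$. This set is a union of at most $b$ intervals, and $\ell(x)\ll Z^{1/b}$. Since $\ell$ is a semi-algebraic function of $(x,Z)$, it is monotonic in $x$ on each of $O(1)$ intervals covering the line. Hence, uniformly in $q$ and $x_0$,
\begin{equation}\label{mono}
\sum_{\substack{|x|\leq X\\ x\equiv x_0\ (\mathrm{mod}\ q)}}\ell(x)=\frac1q\int_{-X}^X\ell(x)\,dx+O(Z^{1/b}).
\end{equation}

\begin{lemma}\label{bulk}
Let $F$ have type $(a,b)$ with $a\geq 4$, and let $X\geq Z^{1/a}$. The number of integer pairs in a given residue class modulo $q$ with $|x|\leq X$ and $|F(x,y)|\leq Z$ is
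\[q^{-2}A_FZ^\theta+O_q\big(X+Z^{\theta-1/r}+Z^{\theta+1/a}X^{-1}\big).\]
\end{lemma}

\begin{proof}
By (\ref{mono}) the number is $q^{-2}\int_{-X}^X\ell(x)\,dx+O(X+Z^{1/b})$. Put $\ep=Z^{-1/r}$, $F_\ep(x,y)=\ep^rF(\ep^{-b}x,\ep^{-a}y)$ and $F_0=c_1x^a+c_2y^b$. The integral is $Z^\theta$ times the area of the part of $\{|F_\ep|\leq 1\}$ with $|x|\leq XZ^{-1/a}$.

Let $X_1$ be a large constant. For $|x|\geq X_1$ and $|t|\leq 1$ the real roots $y$ of $F_\ep(x,y)=t$ are simple, and each is $|x|^{a/b}$ times an analytic function of $\ep|x|^{-1/b}$ and $t|x|^{-a}$. The width of the region above $x$ is the sum over these roots of $\int_{-1}^1|\partial F_\ep/\partial y|^{-1}dt$. It is therefore $1+O(\ep)$ times the corresponding width for $F_0$, and it is $O(|x|^{a/b-a})=O(x^{-2})$.

For $|x|\leq X_1$ both regions are bounded and $F_\ep-F_0=O(\ep)$ on them. Their symmetric difference lies in a set on which $|F_0|=1+O(\ep)$, and this has area $O(\ep)$ by homogeneity. The required area is thus $A_F+O(\ep+Z^{1/a}X^{-1})$.
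\end{proof}

\begin{lemma}\label{mean}
Let $\gamma_1,\dots,\gamma_d$ be positive. The mean of $\gamma_1\nu_1+\dots+\gamma_d\nu_d$ over any $N$ distinct points of $\bZ_{\geq0}^d$ is at least
\[\frac d{d+1}(d!\,N\gamma_1\cdots\gamma_d)^{1/d}-\frac12(\gamma_1+\dots+\gamma_d).\]
\end{lemma}

\begin{proof}
Attach the cube $\nu+[0,1)^d$ to each point $\nu$. The mean of the linear form over the union of the cubes exceeds its mean over the points by $\frac12\sum\gamma_i$. Among subsets of the positive orthant of volume $N$, the mean is least for the simplex on which the form is at most $(d!\,N\gamma_1\cdots\gamma_d)^{1/d}$.
\end{proof}

The next lemma is a form of Heath-Brown's argument in \cite{HB}. We give the proof because we need polynomial dependence on the degree.

\begin{lemma}\label{padic}
Let $M\geq2$ and let $G,\phi_1,\dots,\phi_M\in\bZ[x,y]$ have degree at most $D$. Suppose that $G$ is irreducible over $\bQ$ and that the $\phi_i$ are linearly independent modulo $G$. Let $\cS$ be a set of integer zeros of $G$ with $\max\{|x|,|y|\}\leq H$ on which $|\phi_i|\leq B_i$, where $B_i\geq1$, and put
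\[U=(B_1\cdots B_M)^{\frac2{M(M-1)}}.\]
Then $|\cS|\ll U(D\log H)^{O(1)}$, with absolute constants.
\end{lemma}

\begin{proof}
We may assume that $G$ is primitive, that $U\leq H^2$ and that $|\cS|>D^2$. By B\'ezout's theorem, $D^2+1$ points of $\cS$ determine $G$ up to a scalar among polynomials of degree at most $\deg G$. By Cramer's rule the coefficients of $G$ are therefore at most $(DH)^{O(D^3)}$ in absolute value. At most $D^2$ points of $\cS$ are singular on $G=0$. At each other point some partial derivative of $G$ is a non-zero integer with fewer than $T$ prime factors, where $T\ll D^3\log(DH)$. Such a point is non-singular modulo one of the first $T$ primes $p>2U$. These primes are $O(UT\log(2UT))$, and $G$ has at most $Dp$ zeros modulo $p$.

It now suffices to show that at most $D^2$ points of $\cS$ reduce to a given non-singular point modulo $p$. By Hensel's lemma, on these points each $\phi_i$ is a power series with coefficients in $\bZ_p$ in a parameter lying in $p\bZ_p$. The determinant of the values of the $\phi_i$ at $M$ of the points is thus divisible by $p^{M(M-1)/2}$. Its absolute value is at most $M!\,B_1\cdots B_M\leq(2U)^{M(M-1)/2}$, so it is zero. Some non-trivial combination of the $\phi_i$ therefore vanishes at all the points, and we apply B\'ezout's theorem.
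\end{proof}

Call $F$ \emph{monic} if $c_1=1$ and $c_2=-1$ in (\ref{type}). For the rest of this section $F$ is monic of type $(a,b)$. Let $\eta(z,\kappa)$ be the convergent power series with $\eta(0,0)=1$ and
\begin{equation}\label{eta}
1-\eta^b+\sum c_{ij}z^{r-bi-aj}\eta^j=\kappa.
\end{equation}
On substituting $\eta=1+bu$, $z=b^2z'$ and $\kappa=b^2\kappa'$ and dividing by $b^2$, we obtain an equation over $\bZ$ whose $u$-derivative at the origin is $-1$. Therefore
\begin{equation}\label{denom}
\eta(b^2z,b^2\kappa)\in\bZ[[z,\kappa]].
\end{equation}

Put $R=\bQ[x,y]$. The substitution
\begin{equation}\label{param}
x=s^b,\qquad y=s^a\eta(s^{-1},hs^{-r})
\end{equation}
maps $R$ to $\bQ[h]((s^{-1}))$ and sends $F$ to $h$. We write $\deg_s$ for the largest exponent of $s$ occurring in a series. Let $\Gamma$ be the set of non-negative integer combinations of $a$ and $b$. It contains every integer $m\geq r$, and its least positive element is $b$. Each $m\in\Gamma$ is uniquely $bi+aj$ with $i\geq0$ and $0\leq j<b$, and we put $e_m=x^iy^j$. The expansion of $e_m$ has leading term $s^m$.

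By (\ref{type}) the $e_m$ span $R$ over $\bQ[F]$, and their leading terms show that they form a basis. So (\ref{param}) is injective, and we identify elements of $R$ with their expansions. A non-zero element $G$ of $R$ has $\deg_sG\in\Gamma$, and $\deg_sG=0$ only if $G\in\bQ[F]$. Likewise, for $h_0\in\bQ$ the ring $R/(F-h_0)$ has basis $(e_m)$ over $\bQ$ and embeds in $\bQ((s^{-1}))$. In particular $F-h_0$ is irreducible.

\begin{lemma}\label{curve}
Let $G\in R$ be irreducible of degree at most $D$, and suppose that $G\notin\bQ[F]$. Then $G$ has $O(Z^{1/b}(D\log H)^C)$ zeros in $\N_F(Z,H)$.
\end{lemma}

\begin{proof}
Put $d=\deg_sG$, so that $d\geq b$. From each of the residue classes of $r,\dots,r+b-1$ modulo $d$ take the least element $m$ of $\Gamma$. These $b$ numbers are distinct, are less than $2r$, and lie outside $d+\Gamma$. Non-zero multiples of $G$ have $\deg_s$ in $d+\Gamma$. Hence the $bJ$ polynomials $F^je_m$ with $0\leq j<J$ are linearly independent modulo $G$. They are bounded by $Z^jH^{2r}$ on $\N_F(Z,H)$. With $J=\lceil\log H\rceil$, Lemma \ref{padic} applies with $U\leq Z^{1/b}H^{4r/(bJ-1)}\ll Z^{1/b}$.
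\end{proof}

We now introduce a third variable $n$ and expand elements of $R[n]$ by putting
\[n=s+\tau.\]
For $P\in R[n]$, the quantity $\deg_sP$ refers to this expansion in $s$, $h$ and $\tau$. Give $x,y,n$ the weights $b,a,1$. If $P$ has weight at most $W$, then its expansion involves only monomials $s^mh^j\tau^l$ with $m+rj+l\leq W$ and $l\leq W$. For a series in $s$ and $h$ put
\[\Big\|\sum c_{mj}s^mh^j\Big\|=\sum|c_{mj}|\rho^m.\]
Here $\rho\geq2$ is fixed, and is so large that $\|\eta(s^{-1},hs^{-r})^j-1\|\leq1$ for $0\leq j<b$. Then
\begin{equation}\label{near}
\|e_m-s^m\|\leq\rho^m\qquad(m\in\Gamma).
\end{equation}

\begin{lemma}\label{basis}
For $m\geq r$ and $l\geq0$ there is a polynomial $P_{m,l}\in R[n]$ of weight at most $m+l$ such that $b^{2(m+l)}P_{m,l}$ has integer coefficients and
\[P_{m,l}=\sum_{i=0}^l\binom li\varphi_i\tau^{l-i}.\]
Here the $\varphi_i$ are series in $s$ and $h$ with $\varphi_0=e_m$, with $\deg_s\varphi_i<r$ for $i\geq1$, and with $\|\varphi_i\|\leq2\,i!\,(2\rho)^i\rho^m$.
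\end{lemma}

\begin{proof}
Let $\cL_W$ be the group of series $\sum c_{uj}s^uh^j$ of finite norm which are supported on $u+rj\leq W$ and satisfy $b^{2(W-u)}c_{uj}\in\bZ$. Then $s\cL_W\subset\cL_{W+1}$, and $e_u\in\cL_u$ by (\ref{denom}).

Suppose that $\chi\in\cL_W$ has a term $cs^uh^j$ with $u\geq r$. Subtracting $cF^je_u$ replaces this term by terms of lower degree in $s$. The result still lies in $\cL_W$, and by (\ref{near}) its norm is no larger. After finitely many steps we obtain $\psi\in R$ of weight at most $W$ such that
\begin{equation}\label{reduce}
b^{2W}\psi\in\bZ[x,y],\quad\chi+\psi\in\cL_W,\quad\deg_s(\chi+\psi)<r,\quad\|\chi+\psi\|\leq\|\chi\|.
\end{equation}

Put $\varphi_0=\psi_0=e_m$. Given $\varphi_t\in\cL_{m+t}$ for $t<i$, apply (\ref{reduce}) to
\[\chi_i=-\sum_{t<i}\binom it\varphi_t(-s)^{i-t}\in\cL_{m+i}\]
to obtain $\psi_i$, and put $\varphi_i=\chi_i+\psi_i$. By induction
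\[\|\varphi_i\|\leq2\,i!\,(2\rho)^i\rho^m\sum_{u\geq1}\frac{2^{-u}}{u!}\leq2\,i!\,(2\rho)^i\rho^m.\]
Since $\psi_i=\sum_{t\leq i}\binom it\varphi_t(-s)^{i-t}$, the binomial theorem gives
\[\sum_{i=0}^l\binom li\psi_in^{l-i}=\sum_{t=0}^l\binom lt\varphi_t(n-s)^{l-t}.\]
We take the left-hand side for $P_{m,l}$.
\end{proof}

Our last lemma is the zero estimate. It is here that critical values must be excluded.

\begin{lemma}\label{zero}
Let $R'$ be $R$, or $R/(F-h_0)$ where $h_0\in\bQ$ is not a critical value. Let $P\in R'[n]$ have positive degree in $n$, and suppose that $\deg_sP\leq w$. Then there is an integer linear combination $P^*$ of $\partial_nP,\dots,\partial_n^wP$ whose resultant with $P$ with respect to $n$ is a non-zero element of $R'$.
\end{lemma}

\begin{proof}
In the first case put $E=\bQ(F)$ and $\mathcal O=R\otimes_{\bQ[F]}E$. In the second put $E=\bQ$ and $\mathcal O=R'$. Then $\mathcal O$ is the coordinate ring of a smooth affine curve over $E$, and its non-zero elements have $\deg_s$ in $\Gamma$. Let $K$ be its field of fractions. The valuation $-\deg_s$ defines a place $\infty$ of $K$ of degree one. Since $\deg_sx=b=[K:E(x)]$, this is the only pole of $x$. As $\mathcal O$ is the integral closure of $E[x]$ in $K$, it consists of the functions with no pole away from $\infty$.

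For non-zero $\Pi=\sum\pi_in^i\in K[n]$ put
\[\operatorname{ht}\Pi=\deg_s\Pi(s+\tau)+\sum_{v\neq\infty}\deg v\cdot\max_i(-\operatorname{ord}_v\pi_i).\]
This integer is additive on products by Gauss's lemma, and it vanishes on $K^*$ by the product formula. Also $\operatorname{ht}P\leq w$.

Let $\Pi$ be monic of degree $e\geq1$. Then every term in $\operatorname{ht}\Pi$ is non-negative. If all of them vanished we would have $\pi_{e-1}\in\mathcal O$, and the coefficient $\pi_{e-1}+es$ of $\tau^{e-1}$ would have $\deg_s\leq0$. This would give $\deg_s\pi_{e-1}=1$, whereas $1\notin\Gamma$. Thus $\operatorname{ht}\Pi\geq1$.

It follows that $P$ has at most $w$ irreducible factors in $K[n]$, counted with multiplicity. So no root of $P$ is a common root of $\partial_nP,\dots,\partial_n^wP$, and a general integer combination of these derivatives is coprime to $P$.
\end{proof}

We call the resultant in Lemma \ref{zero} an \emph{eliminant} of $P$. A non-zero $P$ which does not involve $n$ is its own eliminant. In either case the eliminant lies in the ideal generated by $P,\partial_nP,\dots,\partial_n^wP$. If $P$ has weight at most $W$, then the eliminant is represented by a polynomial of degree at most $2W^2$.

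\section{Outline of the proof of Theorem \ref{T1}}

Put $L=\log H$. We may suppose that $H$ is large in terms of $F$. Let $N_1$ be the number of pairs in $\N_F(Z,H)$ with
\[|x|\leq X_0=Z^{2/a}L^{700b}.\]

For the remaining pairs we need only an upper bound, and for this we may assume that $F$ is monic. Indeed, since $a$ and $b$ are coprime, a suitable product $m$ of powers of $c_1$ and $-c_2$ satisfies $mc_1=u^a$ and $-mc_2=v^b$ with integers $u$ and $v$. After $(u,v,m)$ is replaced by $(t^bu,t^av,t^rm)$ for a suitable positive integer $t$, the polynomial $mF(x/u,y/v)$ is monic and has integer coefficients. The map $(x,y)\mapsto(ux,vy)$ changes $Z$ and $H$ only by constant factors.

So let $F$ be monic and put
\[Y=Z^{1/r}L^{300}.\]
Let $(x,y)\in\N_F(Z,H)$ satisfy $|x|^{1/b}\geq2\rho Y^2$, as all the remaining pairs do, and put $h=F(x,y)$. Then $y^b/x^a$ is close to $1$. Since $a$ and $b$ are not both even, there is a unique real number $s$ with $x=s^b$ and $y/s^a$ close to $1$. By the uniqueness of the solution of (\ref{eta}) near $1$, the equations (\ref{param}) hold for the real numbers $x,y,s,h$.

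For $\lambda\geq2$ let $\N(\lambda)$ be the set of these pairs for which
\[2\rho Y^\lambda\leq|s|<4\rho Y^\lambda.\]
The remaining pairs are covered by $O(L)$ sets $\N(\lambda)$ with $2\leq\lambda\leq L$. Let $N_2$ be the contribution of the sets with $\lambda\leq21/2$, and $N_3$ that of the others. Theorem \ref{T1} follows from the two estimates
\begin{align}
N_1&=A_FZ^\theta+O\big(Z^{\theta-1/r}L^C\big),\label{N1}\\
N_2+N_3&\ll Z^{1/b}Y^{12}L^C.\label{N23}
\end{align}

\section{An estimate for $N_1$ and for $N_2$}

Since $2/a\leq\theta-1/r$, the upper bound in (\ref{N1}) is Lemma \ref{bulk} with $X=X_0$. For the lower bound we may suppose that $Z$ is large, and we take $X=Z^{1/a+1/r}\leq X_0$. The pairs counted by the lemma then have $y\ll X^{a/b}\leq Z^{3/4}$, so their height is at most $H$. Only $O(X)$ of them give a critical value. This proves (\ref{N1}).

Now let $F$ be monic and $2\leq\lambda\leq21/2$, and put $S=Y^\lambda$. Divide $\N(\lambda)$ into $O(Y^{12})$ parts, on each of which $s=s_0(1+\xi)$ with $s_0$ fixed and $|\xi|\leq Y^{-12}$. The number $\kappa=hs^{-r}$ satisfies $|\kappa|\leq Y^{-r(\lambda-1)}$.

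Consider the monomials $x^iy^j$ of weight at most $W$. Their number is $N=W^2/(2r)+O(W)$ and their mean weight is $\frac23W+O(1)$. By (\ref{param}), each is $s_0^{bi+aj}$ times a power series in $\xi$ and $\kappa$ which is $O_W(1)$ on a fixed polydisc. Let $\Delta$ be the determinant of their values at $N$ points of one part. When we expand $\Delta$ by multilinearity, a term vanishes unless it involves $N$ distinct monomials in $\xi$ and $\kappa$. Lemma \ref{mean} gives
\[|\Delta|^{1/N}\ll_WY^{\frac23W\left(\lambda-\sqrt{12(\lambda-1)}\right)+O(1)},\]
where the $O(1)$ is independent of $W$. On our range $\sqrt{12(\lambda-1)}-\lambda\geq1/6$. So if $W$ is a large enough constant and $H$ is large, then the integer $\Delta$ is zero. Each part therefore lies on a curve defined over $\bQ$ of degree $O(1)$.

A component whose equation is not in $\bQ[F]$ contributes $O(Z^{1/b}L^C)$, by Lemma \ref{curve}. Any other component with an integer point has the form $F=h_0$. On it we use Lemma \ref{padic} with the polynomials $e_m$ for $r\leq m<r+M$, where $M=\lceil L\rceil$. These are bounded by $(cS)^m$ for a constant $c$, and so
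\[U=(cS)^{1+2r/(M-1)}\ll S\leq Y^{21/2}\leq Z^{1/b}L^C,\]
since $a\geq13$. Summing over the parts and over $\lambda$ gives (\ref{N23}) for $N_2$.

\section{An estimate for $N_3$}

In this section $F$ is monic of any type $(a,b)$. To a pair in $\N(\lambda)$ we attach the integer $n=\lceil s\rceil$ and the real number $\tau=n-s\in[0,1)$. A \emph{$\delta$-cell} is the set of pairs in $\N(\lambda)$ with $|\tau-\tau_0|\leq Y^{-\delta}$, for some $\tau_0\in[0,1]$. The set $\N(\lambda)$ is covered by $O(Y^\delta)$ such cells. Let $w$ be an integer which is sufficiently large in terms of $a$ and $b$, and put $\Lambda=\lambda-1$. Part (iii) of the next lemma is needed only for Theorem \ref{T2}.

\begin{lemma}\label{aux}
Let $\cC$ be a $\delta$-cell. In each of the following cases there is a non-zero $P\in R[n]$ of weight at most $W$, with $\deg_sP\leq w$, which has the stated property.
\begin{itemize}
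\item[(i)] Let $\lambda\geq21/2$, $\delta=12$ and $W=w+\lceil5\Lambda w\rceil$. Then $\partial_n^iP(x,y,n)=0$ for $0\leq i\leq w$ and all $(x,y)\in\cC$.
\item[(ii)] Let $\lambda,\delta,W$ be as in (i) and let $h_0\in\bZ$. Then $P$ is not divisible by $F-h_0$, and the equations in (i) hold for all $(x,y)\in\cC$ with $F(x,y)=h_0$.
\item[(iii)] Let $F=x^a-y^b$, $\lambda\geq3000$, $\delta=30$ and $W=w+\lceil\Lambda w\rceil$. Then for all $(x,y)\in\cC$ the polynomial $P(t^bx,t^ay,u)$ has multiplicity greater than $W/25$ at $(t,u)=(1,n)$.
\end{itemize}
\end{lemma}

\begin{proof}
Put $\mu=w$ in (i) and (ii), and $\mu=\lfloor W/25\rfloor$ in (iii). We look for $P$ in the span of the integer polynomials
\begin{equation}\label{cols}
Q=b^{2W}F^jP_{m,l},\qquad r\leq m\leq w,\quad m+rj+l\leq W,
\end{equation}
where in (ii) we allow only $j=0$. Modulo terms with $\deg_s<r$ we have $F^jP_{m,l}\equiv h^je_m\tau^l$. So these polynomials are linearly independent, and in (ii) they remain so modulo $F-h_0$. Their number $N$ is at most $W^3$, and
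\begin{equation}\label{count}
N\geq\frac{(w-r)(W-w)^2}{2r}\ \text{ in (i) and (iii)},\qquad N\geq(w-r)(W-w)\ \text{ in (ii)}.
\end{equation}

Form a matrix with one column for each $Q$. For each point of $\cC$ under consideration, take as rows the coefficients of $(t-1)^iv^{i'}$, with $i+i'\leq\mu$, in
\[Q(t^bx,t^ay,tn+v).\]
In (i) and (ii) we set $t=1$, so that only $i=0$ occurs. The entries are integers. It suffices to show that every $N\times N$ minor $\Delta$ vanishes, since a non-zero vector in the kernel then gives $P$.

By Lemma \ref{basis} each polynomial (\ref{cols}) has an expansion
\begin{equation}\label{expand}
Q=\sum q_{mjl}(s/\rho)^mh^j(\tau-\tau_0)^l,\qquad\sum|q_{mjl}|\leq(cW)^W,
\end{equation}
with $c$ depending only on $F$. The sum is over integers $m\leq w$, $j\geq0$ and $0\leq l\leq W$ with $m+rj+l\leq W$.

The substitution defining the rows replaces $(s,h,\tau)$ by $(ts,t^rh,t\tau+v)$. This is clear when $t=1$, and in (iii) it holds because $\eta$ depends only on $\kappa$. Suppose that $|t-1|$ and $|v|$ are at most $Y^{-\delta}$. We have
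\[2Y^\lambda\leq|s|/\rho\leq4Y^\lambda,\qquad|h|\leq Y^r,\qquad|t\tau+v-\tau_0|\leq3Y^{-\delta},\]
and $|t|^{m+rj}\leq2^{W+\max\{0,-m\}}$. Hence the monomial with index $(m,j,l)$ in (\ref{expand}) is at most $24^WY^{\lambda m+rj-\delta l}$ in absolute value on this polydisc. Write
\[\lambda m+rj-\delta l=\Lambda w+W-D(m,j,l),\]
where
\[D(m,j,l)=\Lambda(w-m)+(\delta+1)l+(W-m-rj-l)\geq0.\]
In particular (\ref{expand}) converges uniformly on the polydisc. By Cauchy's inequalities, any row applied to the monomial is at most
\[24^WY^{\Lambda w+W+\delta\mu-D(m,j,l)}\]
in absolute value.

Now expand $\Delta$ by multilinearity in the columns. A term vanishes unless its $N$ triples $(m,j,l)$ are distinct. In (ii), where $h$ is constant, it vanishes unless the pairs $(m,l)$ are distinct. If $\overline D$ is a lower bound for the mean of $D$ over such a collection of triples, then
\begin{equation}\label{det}
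|\Delta|^{1/N}\leq W^3(24cW)^WY^{\Lambda w+W+\delta\mu-\overline D}.
\end{equation}

The non-negative integers $w-m$, $l$ and $\lfloor(W-m-rj-l)/r\rfloor$ determine $(m,j,l)$. We apply Lemma \ref{mean} to them with the coefficients $\Lambda$, $\delta+1$ and $r$, using only the first two in (ii). By (\ref{count}) we may take $\overline D/(\Lambda w)$ to be
\[\tfrac34\,975^{1/3}-o(1),\qquad\tfrac23\,130^{1/2}-o(1),\qquad\tfrac34\,93^{1/3}-o(1)\]
in the three cases, where $o(1)\to0$ as $w\to\infty$, uniformly in $\lambda$. For large $w$ these numbers exceed $7.43$, $7.43$ and $3.39$ respectively.

In (i) and (ii) we have $\Lambda\geq9.5$, so that
\[\Lambda w+W+\delta\mu\leq6\Lambda w+13w+1\leq7.37\Lambda w,\qquad W\leq5.2\Lambda w.\]
In (iii) we have
\[\Lambda w+W+\delta\mu\leq\Lambda w+2.2W\leq3.21\Lambda w,\qquad W\leq1.01\Lambda w.\]
In every case the exponent of $Y$ in (\ref{det}) is at most $-W/100$. Since $Y\geq L^{300}$ and $W\ll L$, we conclude that
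\[|\Delta|^{1/N}\leq W^3\big(24cW/L^3\big)^W<1\]
for large $H$. Thus $\Delta=0$.
\end{proof}

\begin{lemma}\label{fibre}
If $\lambda\geq21/2$ then a $12$-cell contains $O(L^2)$ pairs with any given value of $F$.
\end{lemma}

\begin{proof}
Let $h_0$ be the value, which is not critical. Take $P$ from Lemma \ref{aux}(ii) and form an eliminant of its image over $R/(F-h_0)$. This gives a polynomial of degree at most $2W^2\ll L^2$ which is not divisible by $F-h_0$ and which vanishes at the pairs in question. The result follows from B\'ezout's theorem.
\end{proof}

Now let $\cC$ be a $12$-cell with $\lambda\geq21/2$. An eliminant of the polynomial in Lemma \ref{aux}(i) is a non-zero element of $R$ of degree $O(L^2)$ which vanishes on $\cC$. It has $O(L^2)$ irreducible factors. Each factor in $\bQ[F]$ accounts for $O(L^2)$ points of $\cC$, by Lemma \ref{fibre}. Each of the others accounts for $O(Z^{1/b}L^C)$ points, by Lemma \ref{curve}. Therefore $|\cC|\ll Z^{1/b}L^C$.

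Summing over $O(Y^{12})$ cells and $O(L)$ values of $\lambda$ gives (\ref{N23}) for $N_3$. This proves Theorem \ref{T1}.

\section{The proof of Theorem \ref{T2}}

By the reduction in Section 3, for the first assertion it suffices to take $F=x^a-y^b$ and to count the pairs with $|x|^{1/b}\gg Z^{3001/r}$. If such a pair has $|x|^{1/b}<2\rho Y^{3000}$, then $Z\ll L^C$ and hence $x\ll L^C$. There are $O(L^C)$ of these pairs. The others lie in $O(Y^{30}L)$ cells with $\delta=30$ and $\lambda\geq3000$. So it is enough to show that any such cell $\cC$ satisfies
\begin{equation}\label{cell}
|\cC|\ll Z^{1/r}L^C.
\end{equation}

Take $P$ from Lemma \ref{aux}(iii) and let $Q\in R$ be an eliminant of $P$. We claim that
\begin{equation}\label{order}
\operatorname{ord}_{t=1}Q(t^bx,t^ay)>\deg_sQ\qquad\text{for }(x,y)\in\cC.
\end{equation}
Put $\nu=\lfloor W/25\rfloor+1-w$. Since $W\geq3000w$ we have $\nu\geq W/26>w$. This proves the claim if $P$ does not involve $n$.

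Otherwise $Q$ is the resultant of $P$ and $P^*$, a Sylvester determinant of some order $d$ with $1\leq d\leq2W$. The resultant is unchanged when $n$ is translated. Computing it in the variable $\tau$ shows that $\deg_sQ\leq dw$. Next compute it in the variable $u$ from
\[P(t^bx,t^ay,n+u)\quad\text{and}\quad P^*(t^bx,t^ay,n+u),\]
keeping the same formal degrees. Both polynomials have multiplicity at least $\nu$ at $(t,u)=(1,0)$. For $i<\nu$, the column of the Sylvester matrix belonging to $u^i$ is therefore divisible by $(t-1)^{\nu-i}$. So the order in (\ref{order}) is at least
\[\frac\nu2\min\{\nu,d\}\geq\frac{\nu^2d}{4W}\geq\frac{Wd}{2704}>dw,\]
which proves the claim.

Write $Q=q(F)G_1\cdots G_e$, where the $G_i$ are irreducible and not in $\bQ[F]$. Then $e\leq\deg_sQ$. Since $\deg Q\ll L^2$ and $\cC$ lies in a $12$-cell, Lemma \ref{fibre} shows that $q(F)$ vanishes at $O(L^4)$ points of $\cC$. At every other point, (\ref{order}) forces some $G_i(t^bx,t^ay)$ to vanish to order at least two at $t=1$. Such a point is a common zero of $G_i$ and
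\[G_i'=bx\frac{\partial G_i}{\partial x}+ay\frac{\partial G_i}{\partial y}.\]
If $G_i$ does not divide $G_i'$, then there are $O(L^4)$ common zeros.

If $G_i$ divides $G_i'$, then the quotient is constant and $G_i$ is weighted homogeneous. The ratio $x^a/y^b$ then takes $O(L^2)$ values on the zeros of $G_i$ in $\cC$. Two pairs with the same ratio are related by $(x,y)\mapsto(t^bx,t^ay)$ with $t\in\bQ^*$, so their values of $F$ differ by the factor $t^r$. There are $O(Z^{1/r})$ non-zero integers of absolute value at most $Z$ in a given class modulo $r$-th powers. The ratio and the value of $F$ determine $x$ and $y$ up to sign. This proves (\ref{cell}), and with it the first assertion.

For the second assertion we may suppose that $b\leq12$, in view of Theorem \ref{T1}. Then $X=Z^{3001/a}\leq Z^{1/b}$. The upper bound follows from the first assertion and Lemma \ref{bulk} with this $X$, and the lower bound follows from (\ref{N1}).

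\section{The proof of Theorem \ref{T3}}

By Theorems \ref{T1} and \ref{T2}, if $\gamma$ is small enough then
\[N_F(Z,H)=A_FZ^\theta+O(E),\qquad\text{where }E=Z^{\theta-1/(4r)}.\]
We may suppose that $Z$ is large. Put $X=Z^{1/a+1/(4r)}$ and let $\M$ be the set of pairs in $\N_F(Z,H)$ with $|x|\leq X$. As in Section 4, the height condition holds automatically for these pairs and the critical values remove $O(X)$ of them. By Lemma \ref{bulk} we have $|\M|=A_FZ^\theta+O(E)$. So only $O(E)$ pairs lie outside $\M$, and it suffices to count the values of $F$ on $\M$.

Suppose that $(x,y)$ and $(x',y')$ in $\M$ give the same value, so that
\[g(y)-g(y')=f(x)-f(x').\]
If the right-hand side is not zero, then $y-y'$ is one of its divisors, and each divisor allows at most $b-1$ values of $y$. The number of such coincidences is $O_\ep(X^2Z^\ep)$, which is $O(E)$ for small $\ep$.

Suppose instead that $f(x)=f(x')$ with $x\neq x'$ and $|x|$ large. Then $a$ is even and $c=x+x'$ is bounded. Provided that $|x|$ exceeds a suitable constant, it follows that $f(c-T)=f(T)$ identically in $T$. At most one integer $c$ has this property. The same remarks apply to $g$, and only one of $f$ and $g$ can have even degree.

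Only $O(Z^{1/b}+X)$ pairs of $\M$ have $|x|$, $|y|$ or $X-|x|$ bounded. Hence all but $O(E)$ pairs of $\M$ lie in a fibre of $F$ on $\M$ with exactly $\sigma_F$ elements. This gives the formula for $R_F(Z,H)$. It also reduces the second assertion to showing that $F$ is $k$-free at $(\mathfrak S_{F,k}A_F+o(1))Z^\theta$ points of $\M$.

Let $p$ be a large prime, and consider the pairs in $\M$ with $p^2\mid F(x,y)$. If $p\nmid g'(y)$ then, for each $x$, the integer $y$ lies in one of at most $b$ classes modulo $p^2$. If $p\mid g'(y)$ then $(x,y)$ lies in one of at most $ab$ classes modulo $p$. By (\ref{mono}), the number of these pairs is
\begin{equation}\label{square}
O\big(Z^\theta p^{-2}+Z^{1/b}p^{-1}+X\big).
\end{equation}
The same two cases show that $\omega_F(p^2)\ll p^2$. Thus the product $\mathfrak S_{F,k}$ converges, and it vanishes only if one of its factors does.

Fix a large number $V$. By Lemma \ref{bulk}, the number of pairs in $\M$ for which $p^k\nmid F(x,y)$ for all $p\leq V$ is
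\[A_FZ^\theta\prod_{p\leq V}\Big(1-\frac{\omega_F(p^k)}{p^{2k}}\Big)+O_{k,V}(E).\]
If $F(x,y)$ is not $k$-free for such a pair, then $p^k\mid F(x,y)$ for a prime $p$ with $V<p\leq Z^{1/k}$. By (\ref{square}) this happens for
\[O\big(Z^\theta V^{-1}+Z^{1/b}\log Z+XZ^{1/k}\big)\]
pairs. Since $k>b$ we have $1/k\leq1/b-1/r$, and so the last two terms are $o(Z^\theta)$. Letting $Z$ and then $V$ tend to infinity completes the proof.

\end{document}
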